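\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\oM{\overline{\mathcal M}}
\def\cM{\mathcal M}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\E{\mathbb E}
\def\ee{\mathbf e}
\def\w{\mathsf w}
\def\sa{\mathsf a}
\def\bY{\mathbf Y}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\Cont{\mathsf{Cont}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{The $K$-theory class of the Verlinde bundle over $\oM_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the class of the Verlinde bundle in the rational algebraic $K$-theory of the stack $\oM_{g,n}$, equivariantly for permutations of the markings. On each component of the inertia stack, the answer is an explicit sum over graphs with an automorphism, valid in the Chow ring. Its vertex terms are built from the Kac--Peterson representation of $SL_2(\Z)$. The Chern character formula of Marian, Oprea, Pandharipande, Pixton and Zvonkine is the image in cohomology of the component of the identity. The result extends to all strongly rational vertex operator algebras.
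\end{abstract}

\section{Introduction}

\subsection{The Verlinde bundle in $K$-theory}

Fix a simple complex Lie algebra $\mathfrak g$ and a level $\ell\geq1$. Write $P_\ell$ for the set of irreducible representations of level $\ell$, and $0$ for the trivial one. To labels $\mu_1,\dots,\mu_n\in P_\ell$, Tsuchiya, Ueno and Yamada \cite{TUY} attach the Verlinde bundle, or bundle of vacua,
$$\E=\E_g(\mu_1,\dots,\mu_n)\to\oM_{g,n}.$$
Its first Chern class was found in \cite{F,MOP}. Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ} then computed $\ch\E$ in rational cohomology, using Teleman's classification of semisimple theories \cite{Te}. Damiolini, Gibney and Tarasca \cite{DGT3} extended that computation to vertex operator algebras; see \cite{D} for a recent survey.

On a stack, the Chern character retains only part of the class of a vector bundle, even with rational coefficients and even in the Chow ring. It ignores the action of automorphisms on the fibers. For instance, $K^0(\oM_{1,1})$ has rank $10$, while the Chern character takes values in a space of dimension $2$.

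To describe the missing information, let $\mathfrak S\subset S_n$ be the group of permutations preserving the labels. The bundle $\E$ descends to $[\oM_{g,n}/\mathfrak S]$. A point of the inertia stack of this quotient is a stable pointed curve $C$ with an automorphism $\sigma$ which permutes the markings and preserves their labels. The connected components $X$ of the inertia stack are called {\em sectors}; they are smooth and proper. Over a sector, a vector bundle $F$ splits into eigenbundles $F_\zeta$ for $\sigma$, and we set
$$\ch_\sigma F=\sum_\zeta\zeta\cdot\ch F_\zeta\ \in A^\star(X).$$
All Chow rings have complex coefficients. By \cite{To,EG}, these maps give an isomorphism
\begin{equation}\label{toen}
K^0\big([\oM_{g,n}/\mathfrak S]\big)\otimes\C\ \cong\ \bigoplus_X A^\star(X).
\end{equation}

We calculate $\ch_\sigma\E$ on every sector, and hence the class of $\E$ modulo torsion. The calculation has three parts.
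\begin{itemize}
\item[(i)] The degree $0$ term is the trace of $\sigma$ on conformal blocks. Verlinde-type formulas for such traces, and the matrices $\Lambda(r)$ below, come from Bantay's work in conformal field theory \cite{B1,B2}. The traces were studied geometrically in \cite{A,AHJMM}. We derive the formula from the quantum invariants of Seifert manifolds, and fix its normalization by a Galois argument.
\item[(ii)] In cohomology, the higher terms follow from the residue formula of Esnault and Verdier \cite{EV}, as used by Fakhruddin \cite{F} in genus $0$. We apply it on an alteration of the sector.
\item[(iii)] Since \eqref{toen} involves Chow rings, cohomology is not enough. We show that the first discrepancy in Chow would define a homologically trivial invariant of curves which is additive under degeneration, and that such invariants vanish.
\end{itemize}

\subsection{The main result}

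Put $\ee(x)=\exp(2\pi ix)$. With $\check h$ the dual Coxeter number, $\rho$ the Weyl vector, and long roots of square length $2$, let
$$c=\frac{\ell\dim\mathfrak g}{\check h+\ell},\qquad \w(\mu)=\frac{(\mu,\mu+2\rho)}{2(\check h+\ell)}.$$
For a self-dual representation $\mu$, let $\varepsilon(\mu)$ be $1$ if $\mu$ is orthogonal and $-1$ if it is symplectic.

For $x\in\Q$, let $T^x$ be the diagonal matrix indexed by $P_\ell$ with entries $\ee\big(x(\w(\mu)-c/24)\big)$. Let $S$ be the symmetric unitary matrix of Kac and Peterson \cite{KP},
$$S_{\mu\nu}=\mathrm{const}\cdot\sum_{w\in W}\det(w)\,\ee\left(-\frac{(w(\mu+\rho),\nu+\rho)}{\check h+\ell}\right),\qquad S_{0\nu}>0.$$
The assignments $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto S$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto T$ define a representation $U$ of $SL_2(\Z)$, and $S^2$ is the matrix of the duality $\mu\mapsto\mu^*$. For a reduced fraction $r=a/q$ with $q>0$, set
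$$\Lambda(r)=T^{-a/q}\;U\begin{pmatrix}a&b\\q&a'\end{pmatrix}\,T^{-a'/q},\qquad aa'-bq=1.$$
This matrix depends only on $r\in\Q/\Z$, and $\Lambda(0)=S$.

Let $C$ be a smooth connected curve with labeled markings and an automorphism $\sigma$. Let $h$ be the genus of $C/\sigma$, and let $Z\subset C/\sigma$ consist of the branch points and the images of the markings. If $z\in Z$ has $d$ preimages, then $\sigma^d$ acts on their tangent lines by a scalar $\ee(-r_z)$. Let $\mu_z$ be their label, with $\mu_z=0$ if they are unmarked. We define
\begin{equation}\label{tdef}
\mathsf t(C,\sigma)=\sum_{\alpha\in P_\ell}S_{0\alpha}^{\,2-2h}\prod_{z\in Z}\frac{\Lambda(r_z)_{\mu_z\alpha}}{S_{0\alpha}}.
\end{equation}
For $\sigma=1$ this is the Verlinde number.

Now fix a sector $X$. A $\sigma$-orbit of $d$ nodes is {\em smoothable} if $\sigma^d$ acts trivially on the tensor product of the two tangent lines at a node of the orbit. Otherwise the orbit is {\em rigid}, and it persists over all of $X$. Let $X_j$ parametrize the points of $X$ together with a set of $j$ smoothable orbits. The connected components of the stacks $X_j$, $j\geq0$, are the {\em strata}
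$$\iota_\Gamma:X_\Gamma\to X.$$
The general curve of a stratum has a dual graph with an action of $\sigma$, also denoted by $\Gamma$. A {\em labeling} $\nu$ of $\Gamma$ is a $\sigma$-invariant assignment of dual elements of $P_\ell$ to the two halves of every edge. Each orbit of legs, vertices or edges contributes one factor. Below, $d$ is the size of the orbit, and $l$, $v$, $e$ are representatives.

\begin{itemize}
\item[(i)] {\bf Leg factors.} With $\psi_l$ the cotangent class,
$$\Cont(l)=\exp\big(-d\,\w(\mu_l)\,\psi_l\big).$$
\item[(ii)] {\bf Vertex factors.} The normalized component $C_v$ is marked and labeled by the legs and half-edges at $v$, and
$$\Cont(v)=\mathsf t(C_v,\sigma^d).$$
\item[(iii)] {\bf Edge factors.} Let $\nu_e$ be the label of either half of $e$. If $\sigma^d$ exchanges the two halves, then $\nu_e$ is self-dual and we put $\varepsilon_e=\varepsilon(\nu_e)$. Otherwise $\varepsilon_e=1$. Then
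$$\Cont(e)=\begin{cases}
\varepsilon_e\,\dfrac{1-\exp\big(-d\,\w(\nu_e)(\psi'_e+\psi''_e)\big)}{\psi'_e+\psi''_e}&\text{for a smoothable orbit,}\\[3mm]
\varepsilon_e\,\exp\big(-d\,\w(\nu_e)(\psi'_e+\psi''_e)\big)&\text{for a rigid orbit.}
\end{cases}$$
\end{itemize}
The factors are defined on a finite \'etale cover of $X_\Gamma$. Their product, summed over $\nu$, descends to $X_\Gamma$. Finally, let $\lambda_1=c_1(\mathbb H)$, where $\mathbb H$ is the Hodge bundle.

\begin{theorem}\label{main}
Under \eqref{toen}, the component of the Verlinde bundle on the sector $X$ is
$$\ch_\sigma\E=\exp\left(-\frac c2\lambda_1\right)\sum_{\Gamma}(\iota_\Gamma)_\star\left(\sum_\nu\prod_l\Cont(l)\prod_v\Cont(v)\prod_e\Cont(e)\right)\in A^\star(X).$$
The first sum is over the strata of $X$, and the products are over $\sigma$-orbits.
\end{theorem}

For $\sigma=1$, all orbits have size one and all nodes are smoothable. We obtain the formula of \cite{MOPPZ} in the Chow ring, where its authors expected it to hold. Their automorphism factors are absorbed in the stack structure of $X_\Gamma$.

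The theorem does not determine the torsion part of the integral class of $\E$. It gives the integral class whenever $K^0$ is torsion free, as it is for $\oM_{1,1}=\PP(4,6)$.

\begin{example}
Consider the sector $X\cong\oM_{1,1}$ of the elliptic involution. The node of the singular curve is smoothable, and its branches are exchanged. For $\mu_1=0$, the vertex factor of this curve is $\varepsilon(\nu)$, which cancels the sign of the edge. The boundary class is $12\lambda_1$, so
$$\ch_\sigma\E_1(0)=\sum_{\nu=\nu^*}\left(1+\left(12\,\w(\nu)-\frac c2\right)\lambda_1\right).$$
This sector already separates Verlinde bundles with equal Chern characters. Take $\mathfrak{so}_{20}$ at level $1$ with the trivial label, and $\mathfrak{sl}_2$ at level $5$ with the adjoint label. Both bundles have Chern character $4+16\lambda_1$. The involution acts by $1$ on the first. It acts by $-1$ on the second, since the adjoint and trivial summands of $\nu\otimes\nu$ have opposite symmetry.
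\end{example}

\section{Traces of automorphisms}

\subsection{Properties of conformal blocks}\label{props}

Curves may be disconnected, in which case $\E$ is the tensor product over the components. We use four known facts.

\begin{itemize}
\item[(a)] {\em Propagation of vacua} \cite{TUY,F}. The bundle $\E$ is canonically pulled back under the map forgetting a marking labeled $0$.

\item[(b)] {\em Factorization} \cite{TUY}. Where a node $e$ persists, $\E$ is the direct sum over $\nu\in P_\ell$ of the Verlinde bundles of the curve normalized at $e$, with new labels $\nu,\nu^*$. The isomorphism is defined by the invariant tensor in $\nu\otimes\nu^*$. It is natural, and compatible with (a) and with factorization at other nodes. For $\nu=\nu^*$, exchanging the branches multiplies the invariant tensor by $\varepsilon(\nu)$. We write $W_e$ for the operator acting by $\w(\nu)$ on the summand $\nu$.

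\item[(c)] {\em The connection} \cite{TUY,Ts}, \cite[Chapter 7]{BK}; see also \cite{MOP}. Let $L_p$ be the cotangent line at a marking $p$, and consider the $\Q$-line bundle
$$\mathcal L=(\det\mathbb H)^{-c/2}\otimes\bigotimes_pL_p^{-\w(\mu_p)}.$$
Then $\E\otimes\mathcal L^{-1}$ has a canonical flat connection with logarithmic poles along the boundary. In other words, the logarithmic Atiyah algebra of $\mathcal L$ acts on $\E$. The residue along the branch where $e$ persists is $-W_e$.

\item[(d)] {\em Monodromy} \cite[Chapters 5--7]{BK}, \cite{AU,DW}. Over smooth curves equipped with frames of $\det\mathbb H$ and of the $L_p$, the bundles $\E$ are flat. Their monodromy is the Reshetikhin--Turaev modular functor of a modular category with simple objects $P_\ell$. This category has twists $\ee(\w(\mu))$, $S$-matrix $S$, and framing anomaly $\ee(c/8)$; see also \cite{Fi,Hu}. Thus the trace of the monodromy along a loop equals the quantum invariant \cite{Tu} of the mapping torus, with the framed labeled link traced by the markings, times an integer power of $\ee(c/8)$. The exponent depends only on the loop.
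\end{itemize}

We also need an identity for the matrices $\Lambda$. Since $S$ and $T$ are symmetric, transposing $U(\gamma)$ amounts to exchanging the diagonal entries of $\gamma$. Computing $\Lambda(-r)$ from $\left(\begin{smallmatrix}-a&b\\q&-a'\end{smallmatrix}\right)$, we find $\Lambda(r)^\top S^2\Lambda(-r)=1$, that is,
\begin{equation}\label{orth}
\sum_{\nu}\Lambda(r)_{\nu\alpha}\,\Lambda(-r)_{\nu^*\beta}=\delta_{\alpha\beta}.
\end{equation}

\subsection{The trace formula}

\begin{proposition}\label{trace}
For a smooth connected stable pointed curve $C$, the trace of $\sigma$ on the fiber of $\E$ is $\mathsf t(C,\sigma)$.
\end{proposition}

\begin{proof}
By (a) and $\Lambda(0)=S$, we may assume that $Z$ is nonempty and that all points over $Z$ are marked. Let $m$ be the order of $\sigma$.

{\em Step 1: the formula up to a universal factor.} Choose representatives $r_z=a_z/q_z\in\Q$, and a rational logarithm $x$ of the action of $\sigma$ on $\det\mathbb H$. Rotate the frame of $\det\mathbb H$, and one tangent vector in each orbit, through the corresponding angles. This path is closed up by $\sigma$ to a loop. The connection is scalar along the path, so the monodromy of the suitably oriented loop is
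$$\sigma\cdot\ee\Big(\pm\frac{cx}2\pm\sum_zr_z\w(\mu_z)\Big).$$

The mapping torus is Seifert fibered over $C/\sigma$ with Euler number $0$. The link consists of the fibers over $Z$, framed by the choice of the $r_z$. Its exterior is $Y_0\times S^1$, where $Y_0$ has genus $h$ and $|Z|$ boundary circles. By the Verlinde formula, the invariant of the exterior is
$$\sum_\alpha S_{0\alpha}^{\,2-2h-|Z|}\,v_\alpha^{\otimes Z}.$$
Here $v_\alpha$ is the vector of the solid torus in which the circle fiber bounds a disc and whose core is labeled $\alpha$. Gluing back the $z$-th component applies $U(\gamma_z)$, up to a power of $\ee(c/24)$, where $\gamma_z$ expresses the fiber and the section in terms of the meridian and the longitude; compare \cite{Ha}. Thus
$$\gamma_z=\begin{pmatrix}\eta a_z&b_z\\q_z&a'_z\end{pmatrix},\qquad \sum_z\frac{a'_z}{q_z}=0,$$
where $\eta=\pm1$, and the last equation is the vanishing of the Euler number. By (d),
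$$\tr\sigma=\ee\Big(cy+\eta'\sum_zr_z\w(\mu_z)\Big)\sum_\alpha S_{0\alpha}^{\,2-2h-|Z|}\prod_zU(\gamma_z)_{\mu_z\alpha}.$$
The signs $\eta,\eta'$ depend only on orientation conventions. The number $y\in\Q$ is independent of $\mathfrak g$, of $\ell$ and of the labels.

Replacing $r_z$ by $r_z+1$ multiplies the right side by $\ee((\eta+\eta')\w(\mu_z))$ and by a factor independent of the labels. The left side does not change, so the case $\sigma=1$ forces $\eta'=-\eta$. After changing $y$, we obtain
\begin{equation}\label{almost}
\tr\sigma=\ee(cy)\cdot\Sigma,\qquad\Sigma=\sum_\alpha S_{0\alpha}^{\,2-2h-|Z|}\prod_z\Lambda(\eta r_z)_{\mu_z\alpha}.
\end{equation}

{\em Step 2: $y=0$.} Take $\mathfrak{sl}_2$ at level $p-2$, for a prime $p\nmid2m$. Then $c=3-6/p$, and all $\w(\mu)-c/24$ lie in $\frac1{8p}\Z$. We use the Galois symmetry of modular data \cite{B2}, \cite[Theorem II]{DLN}. The representation $U$ factors through $SL_2(\Z/8p)$ and has entries in $\Q(\zeta_{8p})$. The automorphism $\tau_j:\zeta\mapsto\zeta^j$ acts by
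$$\tau_j\,U\begin{pmatrix}a&b\\q&a'\end{pmatrix}=U\begin{pmatrix}a&jb\\j^{-1}q&a'\end{pmatrix},$$
and $G_j=U(\operatorname{diag}(j^{-1},j))$ is a signed permutation matrix.

Let $\tau_j\in\operatorname{Gal}(\Q(\zeta_{8mp})/\Q(\zeta_{8m}))$, so $j\equiv1\bmod 8m$. For $q\mid m$, we may compute $\Lambda(r)$ from a matrix $\gamma$ whose entries $a$ and $a'$ are divisible by $p$. Then $\tau_j$ fixes $T^{-a/q}$ and $T^{-a'/q}$. Moreover $\tau_jU(\gamma)=U(\gamma)G_j$, as one sees by working modulo $8$ and modulo $p$ separately. Hence
$$\tau_j\Lambda(r)=\Lambda(r)\,T^{a'/q}\,G_j\,T^{-a'/q}.$$
To apply this to $\Sigma$, make such a choice for each $z$. It changes each $a'_z/q_z$ by an integer, so $N=\sum_z a'_z/q_z$ is an integer, and it is divisible by $p$. Subtracting $Nq_z$ from one $a'_z$, we may assume $N=0$. The right-hand powers of $T$ then cancel in $\Sigma$:
$$\Sigma=\sum_\alpha S_{0\alpha}^{\,2-2h-|Z|}\prod_z\big(T^{-\eta r_z}U(\gamma_z)\big)_{\mu_z\alpha}.$$
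Now $\tau_j$ multiplies $S$ and each $T^{-\eta r_z}U(\gamma_z)$ on the right by $G_j$. It therefore permutes the terms of $\Sigma$, the signs occurring to the even power $2-2h$. So $\Sigma\in\Q(\zeta_{8m})$.

The matrices $\Lambda$ are invertible, so $\Sigma\ne0$ for some labels. Since $\tr\sigma\in\Q(\zeta_m)$, the root of unity $\ee(cy)$ lies in $\Q(\zeta_{8m})$. Thus $8m(3-6/p)y$ is an integer for all large primes $p$, and $y=0$.

{\em Step 3: $\eta=1$.} Take $E_8$ at level $1$, where $c=8$, $S=1$ and $T^x=\ee(-x/3)$. The line bundle $\E_1(0)$ has first Chern class $-4\lambda_1$. Since $\mathbb H$ freely generates $\operatorname{Pic}\oM_{1,1}$, it equals $\mathbb H^{-4}$. Let $\sigma$ act on the tangent line of an elliptic curve by $\ee(1/3)$. Then $\tr\sigma=\ee(1/3)$. There are three fixed points, with $r_z=-1/3$. As $\Lambda(\pm1/3)=\ee(\pm2/9)$, we get $\Sigma=\ee(\eta/3)$. Hence $\eta=1$.
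\end{proof}

\section{Chow-valued functions}

This section is independent of conformal blocks. We fix a codimension $k$.

\subsection{Definitions}

The letters $K,L$ denote algebraically closed fields of finite transcendence degree over $\C$. Let
$$A^k(K)=\varinjlim A^k(B),$$
the limit being taken over smooth connected projective varieties $B$ with a point $x\in B(K)$. The system is filtered, by resolution of singularities. We write $\xi(x)$ for the image of $\xi\in A^k(B)$, and call it {\em homologically trivial} if $\xi$ can be chosen so.

Pullback along a surjection of smooth projective varieties is injective on Chow rings and on cohomology. So if $x$ lies over the generic point of $B$, then $\xi$ vanishes, or is homologically trivial, exactly when $\xi(x)$ has that property. Values $\xi(x)$ also make sense for classes on a sector: lift $x$ to a smooth projective variety mapping to the sector. Any two lifts are dominated by a third, and a class is again determined by its generic value.

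A {\em place} $\phi:K\dashrightarrow L$ is a valuation ring $\mathcal O$ of $K$ containing $\C$, with a local $\C$-homomorphism $\mathcal O\to L$. Field embeddings are places. By properness, a place gives maps $B(K)\to B(L)$, and hence a map
$$\phi:A^k(K)\to A^k(L),\qquad\xi(x)\mapsto\xi(\phi x).$$
On moduli of curves, $x\mapsto\phi x$ is stable reduction.

A {\em Chow function} on $B$ is a collection of elements $F(x)\in A^k(K)$, for all $K$ and all $x\in B(K)$, such that $F(\phi x)=\phi F(x)$ for every place. The first lemma is a form of Kimura's descent theorem \cite{Ki}.

\begin{lemma}\label{descent}
Every Chow function on a smooth connected projective variety $B$ has the form $x\mapsto\xi(x)$ for a unique $\xi\in A^k(B)$.
\end{lemma}

\begin{proof}
Let $x$ be a geometric generic point, and write $F(x)=\xi'(x')$ with $\xi'\in A^k(B')$. Resolving the closure of $(x,x')$, we may assume that $x'$ is generic and that a generically finite map $\pi:B'\to B$ sends $x'$ to $x$. By the extension theorem for places, every $y\in B'(L)$ has the form $\phi x'$. Therefore $\xi'(y)=F(\pi y)$.

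It follows that $q_1^\star\xi'=q_2^\star\xi'$ for any two maps $q_1,q_2$ from a smooth projective variety to $B'$ with $\pi q_1=\pi q_2$. The operator $\pi^\star\pi_\star$ is given by a cycle supported on $B'\times_BB'$. Resolving its components and using the projection formula, we get
$$\pi^\star\pi_\star\xi'=\xi'\cdot\pi^\star\pi_\star1=(\deg\pi)\,\xi'.$$
Take $\xi=\pi_\star\xi'/\deg\pi$.
\end{proof}

\begin{lemma}\label{cube}
Let $P_1,\dots,P_s$ be projective bundles over $B$ with sections $o_1,\dots,o_s$, where $s>k$. A Chow function on $P_1\times_B\dots\times_BP_s$ which vanishes whenever some coordinate lies on its section $o_i$ is zero.
\end{lemma}

\begin{proof}
Normalize the relative hyperplane classes by $o_i^\star H_i=0$. Expand the class of Lemma \ref{descent} in the basis of monomials in the $H_i$ over $A^\star(B)$. Restriction to $o_i$ sets $H_i=0$, so only monomials divisible by $H_1\cdots H_s$ occur. They have degree greater than $k$.
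\end{proof}

\begin{lemma}\label{keel}
A Chow function on $\oM_{0,N}$ whose generic value is homologically trivial is zero.
\end{lemma}

\begin{proof}
Combine Lemma \ref{descent} with the injectivity of the cycle map of $\oM_{0,N}$ \cite{Ke}.
\end{proof}

We will apply Lemma \ref{keel} to admissible $G$-covers \cite{ACV} with $G$ abelian. Such a cover of a stable genus $0$ curve is determined up to isomorphism by its monodromies at the markings. Once these are fixed, an invariant of covers which commutes with places is a Chow function on $\oM_{0,N}$.

\subsection{Additive invariants of curves}

The alternating sums used below resemble the modified diagonals of Gross and Schoen \cite{GS}. Their combination with an idempotent product recalls the contractibility of the Ran space \cite{BD}.

\begin{proposition}\label{additive}
Suppose that to every isomorphism class of smooth connected projective curves $Y$, over every $K$, we attach a homologically trivial element $b(Y)\in A^k(K)$. Assume that $b(\PP^1)=0$, and that for every place
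$$\phi\,b(Y)=\sum_vb(Y_v),$$
where the $Y_v$ are the normalized components of a semistable reduction. Then $b=0$.
\end{proposition}

\begin{proof}
Extend $b$ to disconnected and nodal curves by summing over normalized components. By Lemma \ref{keel}, $b$ vanishes on abelian covers of $\PP^1$.

For a finite cover $f:Y\to\PP^1$, with $Y$ smooth and possibly disconnected, put $\bar b(f)=b(Y)/\deg f$. Let $s=k+2$. Given covers $f_1,\dots,f_s$ and $I\subset\{1,\dots,s\}$, let $f_I$ be the normalized fiber product of the $f_i$ for $i\in I$, with $f_\emptyset$ the identity. We claim that
\begin{equation}\label{cross}
F(f_1,\dots,f_s):=\sum_I(-1)^{|I|}\,\bar b(f_I)=0.
\end{equation}
The claim implies the proposition. Indeed, let $f_1$ be any connected cover, and let $f_2=\dots=f_s$ be its Galois closure. For nonempty $I\subset\{2,\dots,s\}$, the cover $f_{I\cup\{1\}}$ is a disjoint union of copies of $f_I$. These terms cancel in pairs, leaving $\bar b(f_1)=0$.

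Let $N_i$ be the number of branch points of $f_i$. We prove \eqref{cross} for all $K$ by induction on $\sum N_i$. If some $f_i$ is unbranched, it is a trivial cover and the terms cancel in pairs. If all $N_i=2$, every component of every $f_I$ is an abelian cover, and all terms vanish. We may therefore assume that all $N_i\geq2$, and that $f_1$ is branched over $0,1,\infty$.

We first compute the specialization of $F$ under a place $\phi$. Mark all the branch points on $\PP^1$ and take the stable reduction, a tree of lines $\PP^1_v$. The covers $f_I$ are associated to a single Galois cover, which reduces to an admissible cover of the tree. So each $f_i$ induces covers $f_{i,v}$ of the lines $\PP^1_v$, of the same degree and compatibly with fiber products. Hence
$$\phi F(f_1,\dots,f_s)=\sum_vF(f_{1,v},\dots,f_{s,v}).$$
The cover $f_{i,v}$ can be branched only at the images of the branch points of $f_i$ under the contraction of the tree to $\PP^1_v$. By induction, the term of $v$ vanishes unless these images are distinct for each $i$. Only one component separates $0,1,\infty$. Writing $\bar f_i$ for the covers of that component, we find
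\begin{equation}\label{spec}
\phi F(f_1,\dots,f_s)=\begin{cases}F(\bar f_1,\dots,\bar f_s)&\text{if the branch points of each $f_i$ stay distinct,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Next we put the given covers in a family. Set $g_1=f_1$. For $i\geq2$ there are two cases.
\begin{itemize}
\item[--] If $N_i\geq3$, write $f_i=\gamma_i\circ g_i$, with $\gamma_i\in PGL_2(K)$ and $g_i$ branched over $0,1,\infty$. We let $\gamma_i$ vary in the space $P_i=\PP^3$ of matrices, and take for $o_i$ a constant matrix of rank one.
\item[--] If $N_i=2$, then $f_i$ is determined by its cycle type and its branch points $z_i,z_i'$. We let $z_i$ vary in $P_i=\PP^1$, and take $o_i=z_i'$.
\end{itemize}
Choose a smooth projective $B$, with a $K$-point giving our data, over which the $g_i$ extend to admissible covers and the $z_i'$ extend to morphisms. In $B\times P_2\times\dots\times P_s$, consider the open set where the targets of the $g_i$ are smooth, the $\gamma_i$ are invertible, and $z_i\ne z_i'$. The function $F$ is defined on this set. A specialization stays in the set exactly when the branch points of each $f_i$ stay distinct. By \eqref{spec}, the extension of $F$ by zero is a Chow function. It vanishes along each of the $k+1$ sections $o_i$, so it is zero by Lemma \ref{cube}.
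\end{proof}

\section{Proof of the Theorem}

Let $\Theta$ denote the right side of Theorem \ref{main}. We allow sectors of disconnected curves, and pass freely to finite \'etale covers of sectors.

\subsection{The graph sum and its gluing rules}

We recall the classes defined by piecewise polynomials \cite[Section 5]{MPS}, \cite[Section 6]{HMPPS}. Let $X$ be a smooth Deligne--Mumford stack with a normal crossings divisor $\partial X$. A {\em piecewise series} $f$ assigns to each point a power series in variables $x_e$ indexed by the local branches of $\partial X$. It is locally constant along strata, and leaving a branch sets its variable to $0$.

Let $\iota_j:X_j\to X$ parametrize the points with a set $J$ of $j$ branches. Let $f_J$ be obtained from $f$ by setting the variables outside $J$ to $0$, and let $N_e$ be the first Chern class of the normal line of a branch. With $\Delta_ef=(f-f|_{x_e=0})/x_e$, put
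$$\Phi(f)=\sum_j(\iota_j)_\star\left(\Big(\prod_{e\in J}\Delta_e\Big)f_J\,\Big|_{x_e=N_e}\right)\in A^\star(X).$$
The map $\Phi$ is a graded ring homomorphism. It commutes with pullback along morphisms $X'\to X$ for which the preimage of $\partial X$ lies in $\partial X'$. Here a variable pulls back to the linear form recording the orders of vanishing of the equation of its branch.

If $e$ is the distinguished branch on $X_1$, then
\begin{equation}\label{excess}
\iota_1^\star\Phi(f)=\Phi\big(f|_{x_e=N_e}\big).
\end{equation}
On the right, $\Phi$ is applied on $X_1$ to the coefficients of the powers of $x_e$. To see this, split $X_1\times_XX_j$ according to whether $e$ belongs to $J$. The part where it does has excess class $N_e$. The two parts combine by the identity $f=f|_{x_e=0}+x_e\Delta_ef$.

Now let $X$ be a sector. Locally, $X$ is the $\sigma$-invariant part of the deformation space of the curve. It has one smoothing parameter for each smoothable orbit. These parameters define a normal crossings divisor $\partial X$, with $N_e=-\psi_e'-\psi_e''$. Attach a variable to each orbit of nodes, and set
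$$\theta=\tr\Big(\sigma\cdot\exp\sum_{\text{nodes }e}W_e\,x_e\Big).$$
The decomposition (b) extends wherever the nodes persist, and traces of automorphisms of finite order are locally constant. So $\theta$ is a piecewise series, with the variables of the rigid orbits as parameters. For these we substitute $-\psi'_e-\psi_e''$.

Only the $\sigma$-invariant summands in (b) contribute to the trace. By Proposition \ref{trace}, at the general point of a stratum,
$$\theta=\sum_\nu\prod_v\Cont(v)\prod_e\varepsilon_e\exp\big(d_e\,\w(\nu_e)\,x_e\big),$$
with products over orbits and $d_e$ the size of the orbit of $e$. Applying the operators $\Delta_e$ yields the edge factors. Therefore
\begin{equation}\label{Theta}
\Theta=\exp\big(c_1(\mathcal L)\big)\cdot\Phi(\theta).
\end{equation}

\begin{lemma}\label{rules}
The following rules hold both for $\Omega=\ch_\sigma\E$ and for $\Omega=\Theta$.
\begin{itemize}
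\item[(i)] Let $e$ be a rigid orbit on $X$, or the distinguished smoothable orbit on $X_1$. There $\Omega=\sum_\nu\varepsilon_e\,\Omega_\nu$, where $\Omega_\nu$ is the class of the curve normalized along $e$, and $\nu$ runs over the invariant labelings of $e$.
\item[(ii)] The class $\Omega$ is multiplicative for disjoint unions of $\sigma$-invariant curves. If $\sigma$ cyclically permutes $d$ disjoint copies of $C_0$, the codimension $i$ part of $\Omega$ is $d^i$ times that of $(C_0,\sigma^d)$.
\item[(iii)] For sectors whose general curve is smooth, $\Omega$ is compatible with pullback under forgetting an orbit of markings labeled $0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ch_\sigma\E$, rules (i) and (iii) are (b) and (a). For (ii), split the eigenbundles of $\sigma^d$ into lines. In the $d$-th tensor power, only the $d$-th powers of these lines contribute.

For $\Theta$ we use \eqref{Theta}. In (i), we have $\theta=\sum_\nu\varepsilon_e\exp(d_e\w(\nu_e)x_e)\,\theta_\nu$. By definition in the rigid case, and by \eqref{excess} in the smoothable case, $x_e$ becomes $-\psi_e'-\psi_e''$. This produces the factors of the new legs, while $\lambda_1$ is unchanged by normalization. In (ii), disjoint unions multiply the series $\theta$. Passing to $d$ permuted copies multiplies $c_1(\mathcal L)$ and all the variables by $d$.

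For (iii), let $\pi$ be the forgetful map. A node of the stabilized curve corresponds to a chain of nodes of the original curve, and its variable pulls back to the sum of their variables. Similarly, for a remaining marking $p$, we have $\psi_p=\pi^\star\psi_p+\Phi(y_p)$. Here $y_p$ is the sum of the variables along the chain of nodes joining $p$ to the uncontracted part of the curve. In a nonzero summand of (b), the labels are constant along each chain, equal to $\mu_p$ up to duality on the chain of $p$, and trivial at the other contracted nodes. Hence
$$\theta=\pi^\star\theta\cdot\exp\sum_p\w(\mu_p)\,y_p.$$
The last factor cancels the change in $\exp(c_1(\mathcal L))$.
\end{proof}

\subsection{The formula in cohomology}

\begin{lemma}\label{hom}
On every sector, $\ch_\sigma\E-\Theta$ is homologically trivial.
\end{lemma}

\begin{proof}
By rules (i) and (ii), we may assume that the general curve is smooth and connected. Choose a smooth connected projective variety $B$ surjecting onto $X$, on which $\mathcal L$ is a line bundle. After blowing up, the preimage of $\partial X$ is a simple normal crossings divisor $\sum D_i$ with connected intersections.

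The automorphism $\sigma$ acts on an integral power of $\mathcal L$ by a constant. So $\sigma\otimes1$ commutes with the connection (c) on $\E\otimes\mathcal L^{-1}$, and each eigenbundle $F$ has a flat logarithmic connection on $B$. The residue formula \cite[Appendix B]{EV} states that
$$\ch F=\Phi\Big(\tr\exp\Big(-\sum_i\operatorname{Res}_{D_i}x_i\Big)\Big)\quad\text{in }H^\star(B,\C).$$
By (c), the exponent is the pullback of $\sum_eW_ex_e$. Multiplying by the eigenvalues and summing, we find that $\ch_\sigma\E$ and \eqref{Theta} have the same pullback to $H^\star(B,\C)$. This pullback is injective.
\end{proof}

\subsection{The first discrepancy}

Suppose that the theorem fails. Let $k$ be the least codimension in which $\ch_\sigma\E-\Theta$ is nonzero on some sector, for any genus and labels. Let $\mathsf D$ be the codimension $k$ part. Both classes have degree $0$ part $\tr\sigma$, so $k\geq1$.

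By Lemma \ref{rules}, $\mathsf D$ is nonzero on a sector whose general curve is smooth and connected, has at least one marking, and has all ramification points of $C\to C/\sigma$ marked. Indeed, rules (i) and (ii) remove the rigid nodes and the extra components. Adding markings labeled $0$ then gives a sector which surjects onto the previous one. We fix the order $m$ of $\sigma$ on this sector.

A {\em decorated curve} over $K$ is a tuple $\bY=(Y,Z,u,\alpha)$ consisting of:
\begin{itemize}
\item[--] a smooth connected projective curve $Y$ of some genus $h$, and a nonempty finite set $Z\subset Y$ with $(Y,Z)$ stable;
\item[--] an element $u\in K(Y)^*$ modulo $m$-th powers, whose order at each point outside $Z$ is divisible by $m$;
\item[--] a {\em coloring} $\alpha:Z\to P_\ell$.
\end{itemize}
The $m$-th root of $u$ defines a cyclic cover of $Y$, possibly disconnected, on which $\sigma$ multiplies the root by $\ee(1/m)$. We mark the preimage of $Z$. Each choice of labels $\mu:Z\to P_\ell$ then gives a $K$-point of a sector. Since the matrices $\Lambda$ are invertible, there are unique elements $\sa(\bY)\in A^k(K)$ such that
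\begin{equation}\label{color}
\mathsf D(Y,Z,u;\mu)=\sum_{\alpha}\sa(Y,Z,u,\alpha)\prod_{z\in Z}\frac{\Lambda(r_z)_{\mu_z\alpha_z}}{S_{0\alpha_z}}.
\end{equation}
They are homologically trivial by Lemma \ref{hom}. Evaluation at the generic point of our sector shows that they are not all zero.

The colors play the role of the idempotents of a semisimple theory. By Proposition \ref{trace}, the change of basis \eqref{color} transforms the degree $0$ part $\tr\sigma$ into
$$\omega(\bY)=\begin{cases}S_{0\alpha}^{\,2-2h}&\text{if the coloring is constant with value }\alpha,\\0&\text{otherwise.}\end{cases}$$

Under a place $\phi$, the cover specializes to an admissible cover of the stable reduction of $(Y,Z)$. Over each node lies one smoothable orbit. Its branches are not exchanged, and they have opposite values of $r$. Apply rules (i) and (ii) to both $\ch_\sigma\E$ and $\Theta$. The two classes agree below codimension $k$, so the difference of the resulting products is linear in $\mathsf D$ in codimension $k$. Using \eqref{orth} at each node, we obtain
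\begin{equation}\label{linear}
\phi\,\sa(\bY)=\sum_{\beta}\ \prod_eS_{0\beta_e}^{-2}\ \sum_v\sa(\bY_v)\prod_{v'\neq v}\omega(\bY_{v'}).
\end{equation}
Here $v$ and $e$ run over the components and nodes of the stable reduction of $(Y,Z)$, and $\beta$ gives a color to each node. The decorated curve $\bY_v$ is the normalized component, with its special points, its cover, and the colors from $\alpha$ and $\beta$.

\subsection{Removing the decorations}

\begin{lemma}\label{undecorate}
If the coloring is not constant, then $\sa(\bY)=0$. If it is constant with value $\alpha$, then
$$\sa(\bY)=S_{0\alpha}^{\,2-2h}\,b_\alpha(Y),$$
where $b_\alpha(Y)$ is independent of $Z$ and $u$. Moreover $b_\alpha(\PP^1)=0$.
\end{lemma}

\begin{proof}
We use induction on $h$. In genus $0$, fix the monodromies and the colors. Formula \eqref{color}, applied to admissible covers, defines a Chow function on $\oM_{0,|Z|}$. It vanishes by Lemma \ref{keel}.

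Let $h\geq1$. We now allow colored points to coincide. Coinciding points of one color count as a single point, and we set $\sa(\bY)=0$ if points of different colors coincide. By induction, \eqref{linear} takes one of two forms.
\begin{itemize}
\item[(G)] Suppose that $Y$ has good reduction. Then $\phi\,\sa(\bY)=\sa(\overline\bY)$. Here $\overline\bY$ is obtained by reducing the curve, the colored points, and $u$, scaled to be a unit along the special fiber. Indeed, only the component of genus $h$ can carry $\sa$. Each attached rational tree contributes $1$ if its markings have one color, and $0$ otherwise.
\item[(B)] Suppose that $Y$ has bad reduction. All components have genus less than $h$, so each must have a single color. Thus $\phi\,\sa(\bY)$ vanishes for a nonconstant coloring, and equals $S_{0\alpha}^{2-2h}\sum_vb_\alpha(Y_v)$ for the constant coloring $\alpha$. The latter is independent of $Z$ and $u$.
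\end{itemize}

Fix $p\in Z$, of color $\alpha$. For a nonzero regular function $f$ on $Y\setminus p$, define $f\cdot\bY$ by replacing $u$ with $fu$ and adding the zeros of $f$ with color $\alpha$. This is an action of the multiplicative monoid of such functions, in which the constants act trivially. We claim that for $s=k+1$,
\begin{equation}\label{cross2}
\sum_{I\subset\{1,\dots,s\}}(-1)^{|I|}\,\sa\Big(\prod_{i\in I}f_i\cdot\bY\Big)=0.
\end{equation}

Choose $N\geq2h$ with all $f_i\in H^0(Y,\mathcal O(Np))$. Extend the cover, with the points of $Z$ as sections, to a family of admissible covers over a smooth projective $B$, so that the given cover lies over the generic point. Let $B^\circ$ be the preimage of $\cM_{h,1}$ under the map $B\to\oM_{h,1}$ defined by $(Y,p)$. Each point of $B^\circ$ gives a decorated curve of genus $h$, by contracting the rational trees. The spaces $H^0(\mathcal O(Np))$ form a vector bundle on $B^\circ$ with the nowhere vanishing section $1$. After blowing up outside $B^\circ$, its bundle of lines extends to a projective bundle $P\to B$, and $[1]$ extends to a section $o$.

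On the $s$-fold fiber product of $P$ over $B$, take the left side of \eqref{cross2} over $B^\circ$, and zero elsewhere. This is a Chow function. For specializations which stay over $B^\circ$, this is (G); zeros which specialize to $p$ are absorbed there, since they have the same color. For specializations which leave $B^\circ$, all $2^s$ terms have the same limit by (B), and they cancel. The function vanishes when some $f_i$ is constant. Lemma \ref{cube} now proves \eqref{cross2}.

Apply \eqref{cross2} with $f_1=\dots=f_s=f$ to each of the curves $f^j\cdot\bY$. It shows that $j\mapsto\sa(f^j\cdot\bY)$ is a polynomial function of $j\geq0$. For $j\geq1$ this function has period $m$. It is therefore constant, and
$$\sa(f\cdot\bY)=\sa(\bY).$$

If some point of $Z$ has a color other than $\alpha$, choose $f$ vanishing there. This gives $\sa(\bY)=0$.

Finally, let $\bY$ and $\bY'$ be two decorations of $Y$ of constant color $\alpha$, both containing $p$. Choose $f$ regular on $Y\setminus p$ with $fu=u'$ modulo $m$-th powers. Choose $f'\neq0$ regular on $Y\setminus p$ and vanishing at the zeros of $f$ and on $(Z\cup Z')\setminus p$. Then $(f')^mf\cdot\bY=(f')^m\cdot\bY'$, so $\sa(\bY)=\sa(\bY')$. If $Z$ and $Z'$ are disjoint, compare both with a decoration on $Z\cup Z'$.
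\end{proof}

Substituting Lemma \ref{undecorate} in \eqref{linear} gives $\phi\,b_\alpha(Y)=\sum_vb_\alpha(Y_v)$. So each $b_\alpha$ satisfies the hypotheses of Proposition \ref{additive}, and vanishes. Then all the elements $\sa(\bY)$ vanish, contrary to the choice of $k$ and $m$. Theorem \ref{main} is proved. \qed

\begin{remark}
Let a finite group $G$ act fiberwise on a family of stable labeled curves over a smooth base. For an irreducible character $\chi$, the multiplicity bundle of $\chi$ in $\E$ has Chern character $|G|^{-1}\sum_\sigma\overline{\chi(\sigma)}\,\ch_\sigma\E$. Theorem \ref{main} therefore gives the Chern characters of all isotypic summands of $\E$, for instance over spaces of admissible $G$-covers. It also supplies the contribution of $\E$ to every term of the Riemann--Roch formula \cite{To,EG} for the virtual $\mathfrak S$-module $\chi(\oM_{g,n},\E)$.
\end{remark}

\section{Vertex operator algebras}

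Let $V$ be a strongly rational vertex operator algebra: of CFT type, rational, $C_2$-cofinite and self-contragredient. Replace $P_\ell$ by the set of simple modules, with $0=V$ and with $\mu^*$ the contragredient. Let $c$ be the central charge and $\w(\mu)$ the conformal weight; both are rational. For $\mu=\mu^*$, let $\varepsilon(\mu)$ be the sign of symmetry of the invariant bilinear form. Let $\E$ be the dual of the bundle of coinvariants \cite{DGT1,DGT2}, descended to $\oM_{g,n}$ by means of the integral gradings $L_0-\w(\mu_i)$.

Damiolini and Woike \cite{DW} prove that these bundles form a modular functor, that it makes the category of $V$-modules modular, and that it is the Reshetikhin--Turaev functor of this category. As for any modular functor of central charge $c$, the Gauss sums of the category satisfy $p^+/p^-=\ee(c/4)$ \cite[Sections 5.7 and 6.7]{BK}. We choose the square root of the global dimension so that the anomaly is $\ee(c/8)$, and let $S$ be the resulting normalized $S$-matrix. Then $(ST)^3=S^2$ is the duality matrix, and $\Lambda(r)$ is defined as before.

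\begin{theorem}
With these conventions, the formula of Theorem \ref{main} holds on every sector for every strongly rational vertex operator algebra.
\end{theorem}

\begin{proof}
Properties (a) and (b) of Section \ref{props} are proved in \cite{DGT1,DGT2}. The connection in (c) is constructed in \cite{DGT1}. Its compatibility with sewing, which gives the residues, is proved in \cite{DW}, as is (d). The matrix $S$ is symmetric with $S_{0\alpha}\ne0$, so \eqref{orth} and \eqref{color} remain valid.

Step 1 in the proof of Proposition \ref{trace} gives \eqref{almost} with the same constants $y$ and $\eta$, since these depend only on topology. We have shown that $y=0$ and $\eta=1$, so Proposition \ref{trace} holds for $V$. The rest of the proof of Theorem \ref{main} uses nothing else about conformal blocks.
\end{proof}

For $\sigma=1$, passing to cohomology recovers the formula of \cite{DGT3}.

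\end{document}
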